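\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\EP}{E_{\mathrm{P}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\hP}{h_{\mathrm{P}}}
\newcommand{\hsp}{h_{\mathrm{sp}}}

\begin{document}
\title{List-Decoded Lattices: Where Forney Meets Poltyrev}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct multilevel lattices for the additive white Gaussian noise (AWGN) channel whose decoder runs in polynomial time on every input and has exponentially small error probability at every volume-to-noise ratio (VNR) above $1$. For VNR at least $6.81$ (about $8.3$ dB), the exponent is the full Poltyrev exponent, which random lattices attain under maximum-likelihood decoding. At every VNR it is at least $0.514$ times the Poltyrev exponent, whereas multilevel concatenation gives one quarter near capacity. The lattices are sampled in polynomial time. A deterministic version attains at least half of the Poltyrev exponent at every VNR. The component codes are subcodes of algebraic-geometry codes, for which we give a soft-decision list decoder.
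\end{abstract}

\section{Introduction}

Polar lattices, introduced by Yan, Ling and Wu \cite{YLW} and developed in \cite{LYLW}, place a polar code on each level of the construction of Forney, Trott and Chung \cite{FTC}. The main theorem of \cite{YLW} states that they achieve the sphere bound under multistage decoding. In dimension $N$, each coded level contributes $N2^{-N^{\beta}}$, $\beta<1/2$, to its error bound. Random lattices do much better. At volume-to-noise ratio (VNR) $\mu>1$ they reach error probability $e^{-N(\EP(\mu)-o(1))}$, where $\EP$ is the Poltyrev exponent \cite{Pol}. No efficient decoder is known for them.

The standard route to exponential error decay with efficient decoding is concatenation \cite{For}, which was applied to power-constrained nested lattice codes in \cite{VK}. To our knowledge, the best general exponent in the literature for polynomial-time decoding is that of multilevel concatenation, due to Blokh and Zyablov \cite{BZ,BaZe,WL}. Near capacity it is one quarter of the random-coding exponent. Binary list decoding has met a similar barrier \cite{GR}, although capacity can now be reached in subexponential time \cite{Sil}.

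In this paper, we construct lattices whose decoder runs in worst-case polynomial time and attains the following exponents (Theorem \ref{thm:main}):
\begin{itemize}
\item the full exponent $\EP(\mu)$ for every $\mu\ge6.81$;
\item $0.8\,\EP(\mu)$ for every $\mu\ge4$, and $0.514\,\EP(\mu)$ for every $\mu>1$;
\item $\frac12\EP(\mu)$ for every $\mu>1$, with a deterministic construction.
\end{itemize}
We do not obtain the full exponent at low VNR. The running time is a polynomial of very large degree, so the gain over polar lattices is in reliability and not in speed.

The new element of the construction is a \emph{closing level}. Its code can finish the decoding from whichever stage the multistage decoder has reached, provided that the total uncertainty left in the blocks is small. It does not matter how this uncertainty is distributed among the blocks.

The decoder for the component codes rests on the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCP} for Reed--Solomon codes, extended to list recovery by Jeronimo \cite{Jer}. We carry it to curves over a fixed field and keep track of its dependence on the list sizes. We also use soft multiplicities \cite{KV}, power-series solution of differential equations \cite{Kop}, pruning by subspace designs \cite{GX}, multistage list decoding \cite{GR}, and randomization of the inner maps in the manner of Thommesen \cite{Tho}.

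Section II fixes notation. Section III constructs and decodes the component codes. Section IV builds the lattices and bounds their error probability. Section V chooses the rates of the levels, and Section VI concludes.

\section{Background on Lattices and Error Exponents}

A point of a lattice $L\subset\R^N$ of fundamental volume $V(L)$ is received in Gaussian noise $Z$ of variance $\sigma^2$ per coordinate. The VNR is $\mu=V(L)^{2/N}/(2\pi e\sigma^2)$. For $\mu\ge1$, the sphere-packing and Poltyrev exponents are
\[
\Esp(\mu)=\tfrac12(\mu-1-\ln\mu),\qquad
\EP(\mu)=\begin{cases}\Esp(\mu),&1\le\mu\le2,\\ \tfrac12\ln(e\mu/4),&2\le\mu\le4,\\ \mu/8,&\mu\ge4.\end{cases}
\]
We write $\hsp(u)=\frac12\ln\Esp^{-1}(u)$ and $\hP(u)=\frac12\ln\EP^{-1}(u)$. As functions of $\frac12\ln\mu$, both exponents have continuous nondecreasing derivatives. Hence $\hsp$ and $\hP$ are increasing, concave, and differentiable for $u>0$. Also $\hsp\le\hP$.

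We call $E$ \emph{attainable at $\mu$} if the following holds for every $\epsilon>0$. For infinitely many $N$, a randomized polynomial-time algorithm outputs, with probability $1-e^{-\Omega(N)}$, a lattice of dimension $N$ and VNR at most $\mu+\epsilon$, together with a deterministic decoder. The decoder runs in polynomial time on every input, and its error probability is at most $e^{-(E-\epsilon)N}$ for every transmitted point. If the construction is deterministic, $E$ is \emph{explicitly attainable}. The polynomials may depend on $\mu$, $E$ and $\epsilon$. Arithmetic and comparisons on the received real numbers have unit cost.

Let $B_k(r)$ be the closed ball of radius $r$ about $0$ in $\R^k$. We need Poltyrev's bound for an arbitrary set of vectors.

\begin{lemma}\label{lem:pol}
Let $\mathcal X\subset\R^k$ satisfy $|\mathcal X\cap B_k(r)|\le\vol B_k(r)/V$ for all $r\ge0$, where $\mu=V^{2/k}/(2\pi e\sigma^2)\ge1$. Then the probability that $\|Z-\lambda\|\le\|Z\|$ for some $\lambda\in\mathcal X$ is at most $e^{-k\EP(\mu)}$.
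\end{lemma}

\begin{proof}
The hypothesis gives $\sum_{\lambda\in\mathcal X}\Phi(\lambda)\le V^{-1}\int\Phi$ for every nonnegative $\Phi$ that is a nonincreasing function of the norm. Let $\vol B_k(r_0)=V$ and take $\Phi(\lambda)=\Pr(\|Z-\lambda\|\le\|Z\|\le r_0)$. Adding $\Pr(\|Z\|>r_0)$, we bound the probability by $\mathbb E\min\{1,\vol B_k(\|Z\|)/V\}$.

For $0\le\rho\le1$, use $\min\{1,a\}\le a^\rho$ and
\[
\vol B_k(r)\le(2\pi(1+\rho)\sigma^2)^{k/2}e^{r^2/(2(1+\rho)\sigma^2)}.
\]
This gives the bound $\big((1+\rho)^{1+\rho}/(e\mu)^{\rho}\big)^{k/2}$. The choice $\rho=\min\{\mu-1,1\}$ settles $\mu\le4$. For $\mu\ge4$, the union bound gives
\[
\sum_{\lambda\in\mathcal X}e^{-\|\lambda\|^2/(8\sigma^2)}\le\Big(\sum_{\lambda\in\mathcal X}e^{-\|\lambda\|^2/(2\mu\sigma^2)}\Big)^{\mu/4}\le e^{-k\mu/8}.\qedhere
\]
\end{proof}

\section{Algebraic-Geometry Codes for the Levels}

Throughout this section, $p$ is a fixed prime larger than a suitable absolute constant, and
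\[
q=p^2,\qquad d=\lfloor p/\ln^2p\rfloor .
\]
A length $M$ is \emph{$p$-suitable} if $p^{m+1}/4\le M\le p^{m+1}/2$ for some $m\ge2$. A \emph{ranking} is a bijection $\F_q\to\{1,\dots,q\}$. We will prove the following.

\begin{proposition}\label{prop}
For every large $p$-suitable $M$ and $1\le r\le M$, one can construct in deterministic polynomial time a linear code $\mathcal C\subseteq\F_q^M$ with these properties.
\begin{enumerate}
\item[(i)] Its codimension is at most $r+5M/\ln^2p$.
\item[(ii)] Its minimum distance is at least $r$. At most $q^{v-r+1}$ codewords are supported in a given set of $v\ge r$ positions.
\item[(iii)] Given rankings $G_1,\dots,G_M$, a deterministic polynomial-time algorithm lists all $c\in\mathcal C$ with
\begin{equation}\label{eq:soft}
\sum_{i=1}^M\min\{\ln G_i(c_i),\ln d\}\le r\ln d-5M\ln\ln p .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Construction of the Codes}

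Let $F=\F_q(x_1,\dots,x_m)$, with $x_{i+1}^p+x_{i+1}=x_i^p/(x_i^{p-1}+1)$, be the Garcia--Stichtenoth function field. We use these facts from \cite{GS}. The extension $F/\F_q(x_1)$ is separable of degree $p^{m-1}$, and the genus is $g\le p^m$. The function $x_1$ has a single, totally ramified pole $P_\infty$. At least $(p-1)p^m$ rational places are unramified over $\F_q(x_1)$.

Fix $M+1$ of these places, $P_0,\dots,P_M$. At $P_i$ we use the local parameter $T=x_1-x_1(P_i)$. For $a=O(M)$, a basis of the Riemann--Roch space $\mathcal L(aP_\infty)$ can be computed in terms of $x_1,\dots,x_m$ in deterministic polynomial time \cite{SAK}. Hensel lifting then gives $O(M)$ terms of its expansions at each $P_i$.

Let $\Delta=p\lceil\log_qM\rceil$ and $\mathcal R=\F_q[T]/(T^\Delta)$. For $0\le j\le d$, define the linear operator $\mathcal D_j$ by $\mathcal D_jT^a=\binom ajT^a$. Let $\mathfrak A$ be the set of operators $\sum_{j=0}^dA_j\mathcal D_j$ on $\mathcal R$ whose coefficients $A_j\in\mathcal R$ are not all divisible by $T$. Then $|\mathfrak A|\le q^{(d+1)\Delta}=M^{O(1)}$.

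Each $\mathcal A\in\mathfrak A$ is triangular. Its diagonal entries $\sum_jA_j(0)\binom aj$ are the values of a nonzero polynomial of degree at most $d$ in $a\bmod p$. Therefore $\dim\ker\mathcal A\le d\Delta/p$.

We choose subspaces $H_b\subseteq\mathcal R$, $0\le b<\lceil M/\Delta\rceil$, of codimension $2d\Delta/p$, such that
\begin{equation}\label{eq:design}
\sum_{\mathcal A\in\mathfrak A}\prod_b|H_b\cap\ker\mathcal A|\le e|\mathfrak A| .
\end{equation}
To do so, identify $\mathcal R$ with $\F_{q^\Delta}$ as a vector space, and fix a subspace $H$ of that codimension. The average of $|\zeta H\cap\ker\mathcal A|$ over $\zeta\in\F_{q^\Delta}^*$ is at most $1+q^{-d\Delta/p}\le1+1/M$. Choosing $H_b=\zeta_bH$ greedily multiplies the sum by at most $1+1/M$ at each step, which gives \eqref{eq:design}.

Put $k=M-r$. Expand $f\in\mathcal L(kP_\infty)$ at $P_0$ as $\sum_bT^{b\Delta}f_b$ with $\deg f_b<\Delta$. The code is
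\[
\mathcal C=\{(f(P_1),\dots,f(P_M)):f\in\mathcal L(kP_\infty),\ f_b\in H_b\text{ for }0\le b<\lceil M/\Delta\rceil\}.
\]
Its codimension is at most $r+g+4dM/p$, which gives (i). Property (ii) holds because a divisor of degree $k-(M-v)=v-r$ has a Riemann--Roch space of dimension at most $\max\{0,v-r+1\}$. The next two subsections prove (iii).

\subsection{Interpolation}

For $j\le d$ write $f^{(j)}=\frac1{j!}(\mathrm d/\mathrm dx_1)^jf$. Let $\mathfrak D$ be the different of $F/\F_q(x_1)$. By the Hurwitz formula, $\deg\mathfrak D\le4p^m\le16M/p$. The support of $\mathfrak D$ contains $P_\infty$ and no $P_i$, and $\operatorname{div}(\mathrm dx_1)\le\mathfrak D$. Thus a differentiation creates no pole outside this support, and raises the pole order at a place $P$ in it by at most $1+v_P(\mathfrak D)\le2v_P(\mathfrak D)$. Consequently
\begin{equation}\label{eq:poles}
f\in\mathcal L(kP_\infty)\ \Longrightarrow\ f^{(j)}\in\mathcal L(kP_\infty+2j\mathfrak D).
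\end{equation}

We first choose the monomials. For a vector $u=(u_1,\dots,u_d)$ of nonnegative integers, let $\wt(u)=\sum_jju_j$. Let $\Pi(a)$ count the $u$ with $\wt(u)\le a$, and let the integer $W$ maximize $\Pi(W)e^{-W/d}$. Then
\begin{equation}\label{eq:Pi}
\Pi(W+a)\le e^{a/d}\,\Pi(W)\qquad\text{for all }a\in\Z .
\end{equation}
Take $u$ uniformly among the vectors of weight at most $W$. By \eqref{eq:Pi},
\[
\Pr(u_j\ge a)=\frac{\Pi(W-aj)}{\Pi(W)}\le e^{-aj/d},\qquad \Pr(W-\wt(u)\ge a)\le e^{-a/d}.
\]
Summing over $a\ge1$ gives $\mathbb Eu_j\le d/j$ and $W\le\mathbb E\wt(u)+d\le d(d+1)$. Put $\ell=\ln d+2$, so that $\mathbb E\sum_ju_j\le d(\ell-1)$. By Markov's inequality, at least $\Pi(W)/\ell$ of these vectors have $\sum_ju_j\le d\ell$.

We look for a polynomial $Q(Y_0,\dots,Y_d)$ with coefficients in $\mathcal L(dMP_\infty)$ and with monomials
\[
Y_0^{u_0}Y_1^{u_1}\cdots Y_d^{u_d},\qquad u_0<d,\quad\wt(u)\le W,\quad\sum_{j\ge1}u_j\le d\ell .
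\]
Its total degree is at most $D=d(\ell+1)<p$. Since $\dim\mathcal L(dMP_\infty)\ge dM/2$, there are at least $Md^2\Pi(W)/(2\ell)$ unknowns over $\F_q$.

For a position $i$ and a symbol $\omega\in\F_q$, let
\[
b_i(\omega)=\max\big\{0,\lfloor\ln(d/G_i(\omega))-4\ln\ell-1\rfloor\big\}.
\]
Whenever $b=b_i(\omega)\ge1$, expand the coefficients of $Q$ at $P_i$ and require
\begin{equation}\label{eq:cond}
Q\Big(\omega-\sum_{j=1}^d(-T)^jY_j+T^{d+1}U,\ Y_1,\dots,Y_d\Big)\equiv0\pmod{T^{db}}
\end{equation}
identically in $U,Y_1,\dots,Y_d$. This is the local condition of \cite{BCP}.

A monomial $T^aU^{a'}Y_1^{u_1}\cdots Y_d^{u_d}$ occurring in \eqref{eq:cond} with $a<db$ has $a'<b$ and $\wt(u)\le W+a$. By \eqref{eq:Pi}, the number of linear equations in \eqref{eq:cond} is therefore at most
\[
db^2e^b\,\Pi(W)\le\frac{d^2\,\Pi(W)}{e\,\ell^2G_i(\omega)} .
\]
Only ranks $G_i(\omega)\le d$ contribute. In all there are at most $Md^2\Pi(W)/(e\ell)$ equations, fewer than the unknowns. Gaussian elimination gives a solution $Q\ne0$.

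Suppose now that the codeword $c$ of $f$ satisfies \eqref{eq:soft}. Taylor's formula at $P_i$ reads $c_i\equiv\sum_{j=0}^d(-T)^jf^{(j)}\pmod{T^{d+1}}$. So \eqref{eq:cond} makes $Q(f,f^{(1)},\dots,f^{(d)})$ vanish at $P_i$ to order at least $d\,b_i(c_i)$. We have
\[
b_i(c_i)\ge\ln d-\min\{\ln G_i(c_i),\ln d\}-4\ln\ell-2 .
\]
By \eqref{eq:soft}, for large $p$ the total number of zeros is at least $d(k\ln d+6M)$. By \eqref{eq:poles}, the number of poles is at most
\[
dM+kD+2W\deg\mathfrak D\le dM+kd(\ln d+3)+dM\le d(k\ln d+5M).
\]
Hence
\begin{equation}\label{eq:ode}
Q(f,f^{(1)},\dots,f^{(d)})=0 .
\end{equation}

\subsection{Solving the Differential Equation}

In fixed characteristic, \eqref{eq:ode} can have exponentially many solutions in $\mathcal L(kP_\infty)$. We show that each solution obeying the constraints $f_b\in H_b$ can be rebuilt from $O(\log M)$ bits of advice. Trying all advice strings then proves (iii).

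Work at $P_0$, and write $\mathcal Df=(\mathcal D_0f,\dots,\mathcal D_df)$. Since $\mathcal D_jf=T^jf^{(j)}$, multiplying \eqref{eq:ode} by a fixed power of $T$ gives $\tilde Q(\mathcal Df)=0$. Here $\tilde Q\in\F_q[[T]][Y_0,\dots,Y_d]$ is nonzero and has degree at most $D$. For any power series $f$, define $Q_\alpha(f)$ by
\[
\tilde Q(\mathcal Df+Y)=\sum_\alpha Q_\alpha(f)Y^\alpha .
\]
Fix a solution $f$, and let $\nu_\alpha$ be the $T$-adic order of $Q_\alpha(f)$. Then $\nu_0=\infty$, and some $\nu_\alpha$ is finite. The pole count above shows that every finite $\nu_\alpha$ is $O(M)$.

The function $a\mapsto\min_\alpha(\nu_\alpha+|\alpha|a)$ on $\R$ has at most $D$ linear pieces. Call $b$ \emph{regular} if $[(b-1)\Delta,(b+1)\Delta]$ lies in one piece. At most $2D$ indices are not regular, and the advice contains their blocks $f_b$.

Consider a piece, given by an index $\alpha\ne0$, and put $\nu=\nu_\alpha$. Choose $j_0$ with $\alpha_{j_0}\ge1$, and let $\beta=\alpha-\mathbf e_{j_0}$, where $\mathbf e_j$ is the $j$th unit vector. Let $b$ be regular in this piece and let $a=b\Delta$. Minimality at $a\pm\Delta$ gives, for every index $\gamma$,
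\begin{equation}\label{eq:newton}
\nu_\gamma\ge\nu+(|\alpha|-|\gamma|)a+\big||\alpha|-|\gamma|\big|\,\Delta .
\end{equation}
Write $f=\bar f+T^a\tilde f$ with $\deg\bar f<a$. As $p\mid a$, we have $\mathcal D(T^a\tilde f)=T^a\mathcal D\tilde f$, and so
\[
Q_\beta(\bar f)=\sum_\gamma\binom{\beta+\gamma}{\beta}Q_{\beta+\gamma}(f)\,(-T^a\mathcal D\tilde f)^\gamma .
\]
By \eqref{eq:newton}, the term of index $\gamma$ has order at least $\nu+a+\big||\gamma|-1\big|\Delta$. It follows that
\begin{equation}\label{eq:lin}
-T^{-\nu-a}Q_\beta(\bar f)\equiv\sum_{j=0}^dA_j\mathcal D_jf_b\pmod{T^\Delta},\qquad A_j=(\beta_j+1)T^{-\nu}Q_{\beta+\mathbf e_j}(f).
\end{equation}
The $A_j$ are power series that do not depend on $b$. Moreover $A_{j_0}(0)\ne0$, because $1\le\alpha_{j_0}\le D<p$. They therefore define one operator $\mathcal A\in\mathfrak A$ for the whole piece.

For each piece, the advice contains $\beta$, $\nu$, $\mathcal A$ and the range of regular indices. Once the earlier blocks are known, \eqref{eq:lin} and $f_b\in H_b$ confine $f_b$ to a computable coset of $H_b\cap\ker\mathcal A$. By \eqref{eq:design}, the choices within these cosets number at most $e|\mathfrak A|$ per piece, so they too fit in the advice. Finally, the first $M>k$ coefficients determine $f$. This completes the proof of Proposition \ref{prop}.

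\section{Lattices with Exponential Error Decay}

Fix $E,\xi,w>0$, a real number $t_0$, and thresholds $1>\varphi_1\ge\dots\ge\varphi_J>0$, where $J\ge0$. Put $t_j=t_0+jw$. The \emph{rate profile} is
\begin{equation}\label{eq:step}
t(s)=t_0+w\,|\{j:\varphi_j\ge s\}|,\qquad0<s\le1 .
\end{equation}
Fix also a small $\eta>0$ with $\varphi_j+\eta<1$ for all $j$.

A vector $\lambda\in\R^N$ consists of $M$ blocks $\lambda_i\in\R^n$. We take $n$ to be a large constant and let $M\to\infty$. The symbol $o(n)$ refers to $n\to\infty$, and $o(N)$ means $M\cdot o(n)+O_n(\log M)$. We normalize
\[
\sigma=n,\qquad R^2=(4E+2)\sigma^2N,\qquad\varrho_j=\sigma\sqrt n\,e^{t_j},\qquad v_j=\vol B_n(\varrho_j).
\]

\subsection{Nested Inner Lattices}

Choose primes $p_0\in[v_0e^{n^{2/3}},2v_0e^{n^{2/3}}]$ and $p\in[e^{wn/2},2e^{wn/2}]$. Additive homomorphisms $\phi_0:\Z^n\to\F_{p_0}$ and $\phi_1,\dots,\phi_J:\Z^n\to\F_{p^2}$ define a partition chain $\Lambda_0/\cdots/\Lambda_J$, where $\Lambda_j=\bigcap_{l\le j}\ker\phi_l$.

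\begin{lemma}\label{lem:inner}
For large $n$, the $\phi_j$ can be chosen so that, for every $j$, all nonzero vectors of $\Lambda_j$ are longer than $\varrho_j$, and every ball of any radius $r$ contains at most $K\max\{1,r/\varrho_j\}^n$ points of $\Lambda_j$. Here $K=e^{o(n)}$.
\end{lemma}

\begin{proof}
We adapt the argument of \cite{ZP}. Choose the $\phi_j$ uniformly and independently, and let $k\le\lceil\sqrt n\rceil$. Any $k$ linearly independent integer vectors of norm $O(n^{3/2})$ have a nonzero $k\times k$ minor of size $e^{o(n)}$. They remain independent modulo $p_0$ and $p$, so they all lie in $\Lambda_j$ with probability at most $(v_je^{n^{2/3}})^{-k}$.

A ball of radius $\varrho_j+\sqrt n/2$ contains at most $\vol B_n(\varrho_j+\sqrt n)=O(v_j)$ integer points. With $k=1$, the first claim therefore fails with probability $o(1)$.

Now let $k=\lceil\sqrt n\rceil$. Suppose that a ball of radius $\varrho_j$ contains $k+1$ affinely independent points of $\Lambda_j$. Move one of them to $0$ and round the center. Then one of $e^{O(n\ln n)}$ balls of radius $\varrho_j+\sqrt n/2$ contains $k$ independent vectors of $\Lambda_j$. This has probability at most $e^{O(n\ln n)-kn^{2/3}}=o(1)$.

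Outside this event, the points of $\Lambda_j$ in any ball of radius $\varrho_j$ are distinguished by some $k$ of their coordinates. So they number at most $(2\varrho_j+1)^k=e^{o(n)}$. By Rogers' theorem \cite{Rog}, a ball of radius $r\ge\varrho_j$ is covered by $O(n^{5/2})(r/\varrho_j)^n$ balls of radius $\varrho_j$.
\end{proof}

We fix such maps. They are finite data that do not depend on $M$.

\subsection{The Closing Level}

Choose a prime $\hat p\in(2^{n^2},2^{n^2+1})$. For $u\in\Z^n$, let $\psi(u)=\sum_{l=1}^nu_l2^{n(l-1)}\bmod\hat p$. A nonzero vector in $\ker\psi$ has an entry of absolute value at least $2^n$. A few more congruences let us recover a whole lattice point from the values of $\psi$.

\begin{lemma}\label{lem:lift}
One can construct, in deterministic polynomial time, a sublattice $L_0\subseteq\Z^N$ of index $e^{o(N)}$ with the following property. Any $\lambda\in L_0$ with $\|y-\lambda\|\le2R$ can be computed in polynomial time from $y$ and $(\psi(\lambda_i))_{i\le M}$.
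\end{lemma}

\begin{proof}
For $1/N\le\gamma\le1/16$, there is an explicit binary parity-check matrix with $O(\gamma^{1/3}N)$ rows whose syndrome decoder corrects $\gamma N$ errors in polynomial time. To see this, split the coordinates into groups of $b=\lceil\log_2(N+1)\rceil$. On each group use a Varshamov code correcting $\lfloor\sqrt\gamma\,b\rfloor$ errors, constructed and decoded exhaustively. It has $O(\sqrt\gamma\ln(1/\gamma)\,b)$ checks. At most $\sqrt\gamma N/b$ groups are then wrong. A Reed--Solomon code over $\F_{2^b}$ corrects them with at most $2\sqrt\gamma N$ further binary checks.

For $l\ge0$, let $\gamma_l=64nR^2/(4^{\max\{l,n\}}N)$. Whenever $\gamma_l\ge1/N$, let $\mathbf H_l$ be the above matrix for $\gamma_l$, read over $\Z$. Define $L_0$ by the congruences $\mathbf H_l\lambda\equiv0\pmod{2^{l+1}}$. The logarithm of its index is $O(N\sum_l(l+1)\gamma_l^{1/3})=o(N)$.

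To decode, let $\hat\lambda_i$ be an integer vector closest to $y_i$ with $\psi(\hat\lambda_i)=\psi(\lambda_i)$, and put $u=\lambda-\hat\lambda$. Then $\|u\|\le4R$. Each nonzero block of $u$ has norm at least $2^n$, so $u$ has at most $16nR^2/4^n$ nonzero entries.

Suppose we know the residue $u^{[l]}$ of $u$ modulo $2^l$, with entries in $[-2^{l-1},2^{l-1})$. Initially $u^{[0]}=0$. The vector $u'=(u-u^{[l]})/2^l$ is nonzero only at entries where $u$ has absolute value at least $2^{l-1}$. So its weight is at most $\gamma_lN$. If $\gamma_lN<1$, then $u=u^{[l]}$. Otherwise we decode the syndrome
\[
\mathbf H_lu'\equiv-2^{-l}\mathbf H_l(\hat\lambda+u^{[l]})\pmod2,
\]
which gives $u^{[l+1]}$.
\end{proof}

Let $M$ be both $p$-suitable and $\hat p$-suitable. There are infinitely many such $M$, by Dirichlet's approximation theorem applied to $\ln\hat p/\ln p$. From Proposition \ref{prop} take
\begin{itemize}
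\item codes $\mathcal C_j$ over $\F_{p^2}$ with $r=\lceil(\varphi_j+\eta)M\rceil$, for $1\le j\le J$;
\item a closing code $\hat{\mathcal C}$ over $\F_{\hat q}$, $\hat q=\hat p^2$, with $r=\hat r=\lceil(\xi+\eta)N/\ln\hat p\rceil$.
\end{itemize}
For multipliers $a_1,\dots,a_M\in\F_{\hat q}^*$, define the lattice
\[
L'=\big\{\lambda\in L_0\cap\Lambda_0^M:\ (\phi_j(\lambda_i))_i\in\mathcal C_j\text{ for }1\le j\le J,\ \ (a_i\psi(\lambda_i))_i\in\hat{\mathcal C}\big\}.
\]
A basis can be computed from these congruences in polynomial time. The final lattice $L$ will be a sublattice of $L'$ of index $N^{O(1)}$. We have $\ln p_0=\frac n2\ln(2\pi e\sigma^2)+nt_0+o(n)$. By Proposition \ref{prop}(i), for large $n$ and $M$ the VNR of $L$ satisfies
\begin{equation}\label{eq:vnr}
\tfrac12\ln\mu\le t_0+w\sum_j(\varphi_j+\eta)+2(\xi+\eta)+\eta=2\xi+\int_0^1t(s)\,ds+O(\eta).
\end{equation}
Since $\ln\ln\hat p=o(n)$, Proposition \ref{prop}(iii) lists all $c\in\hat{\mathcal C}$ with
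\begin{equation}\label{eq:close}
\prod_iG_i(c_i)\le\Gamma,\qquad\text{where }\Gamma=e^{(\xi+\eta/2)N}.
\end{equation}

\subsection{Multistage List Decoding}

At stage $j=0,\dots,J$, the decoder holds a list of cosets of $\Lambda_j^M$. It starts with $\Lambda_0^M$. Within a coset, it ranks the symbols at position $i$ by the distance from $y_i$ to the nearest point of the $i$th component of the coset that carries the symbol. This is a computation in the constant dimension $n$. For each coset it does two things.
\begin{enumerate}
\item It list decodes $\hat{\mathcal C}$, applies Lemma \ref{lem:lift} to each word, and keeps the results that lie in $L$ as candidates.
\item If $j<J$, it list decodes $\mathcal C_{j+1}$ and passes the resulting nonempty cosets of $\Lambda_{j+1}^M$ to the next stage.
\end{enumerate}
The output is a candidate closest to $y$. As $J$ is constant, the running time is polynomial on every input.

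\begin{lemma}\label{lem:dec}
Let $\lambda\in L$, $z=y-\lambda$, and $\tau_i=\ln(\|z_i\|/(\sigma\sqrt n))$. Suppose that $\|z\|\le R$, and that every nonempty set $S$ of blocks satisfies
\begin{equation}\label{eq:adm}
\frac1{|S|}\sum_{i\in S}\tau_i\le t(s)+\frac\xi s,\qquad s=\frac{|S|}M .
\end{equation}
Then $\lambda$ is a candidate.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inner}, in the correct coset at stage $j$ the correct symbol at position $i$ has rank at most $K\exp(n\max\{0,\tau_i-t_j\})$. Let $S_j=\{i:\tau_i>t_j\}$. Let $j$ be the least index such that $j=J$ or $|S_j|>\varphi_{j+1}M$.

At each stage $l<j$, the left side of \eqref{eq:soft} for $\mathcal C_{l+1}$ is at most $\varphi_{l+1}M\ln d+M\ln K$. Since $\ln d\sim wn/2$, condition \eqref{eq:soft} holds. So the correct coset reaches stage $j$.

If $s=|S_j|/M$ is positive, then $t(s)\le t_j$ by the choice of $j$. Hence \eqref{eq:adm} gives $\sum_{i\in S_j}(\tau_i-t_j)\le\xi M$, which also holds if $S_j$ is empty. The ranks of the correct word of $\hat{\mathcal C}$ therefore have product at most $K^Me^{\xi N}\le\Gamma$. By \eqref{eq:close} and Lemma \ref{lem:lift}, $\lambda$ is found.
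\end{proof}

\subsection{Performance Bounds}

It remains to bound the probability that a wrong candidate is at least as close as the right one. For a nonempty set $S$ of blocks, let $L_{j,S}$ consist of the $\lambda\in L\cap\Lambda_j^M$ with $\|\lambda\|\le2R$ whose nonzero blocks are exactly those in $S$. We view it as a subset of $\R^k$, where $k=n|S|$.

\begin{lemma}\label{lem:spec}
The multipliers and $L$ can be chosen in polynomial time so that, for all $j$, $S$ and $r$,
\begin{equation}\label{eq:spec}
|L_{j,S}\cap B_k(r)|\le\frac{\vol B_k(r)}{e^{\theta\xi N}\,(2\pi e\sigma^2e^{2t_j})^{k/2}} .
\end{equation}
For $\theta=1$ the choice is deterministic. For $\theta=2$ it is random, and succeeds with probability $1-e^{-\Omega(N)}$.
\end{lemma}

\begin{proof}
The \emph{type} of $\lambda$ is the integer vector $(\|\lambda_i\|^2)_{i\le M}$. Its entries sum to at most $4R^2=O(n^3M)$, so there are $e^{o(N)}$ types. Fix $j$ and a nonzero type, and let $X_i=\Lambda_j\cap B_n(\|\lambda_i\|)$. We claim that the number of vectors of this type in $L\cap\Lambda_j^M$ is at most
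\begin{equation}\label{eq:type}
e^{-(\theta\xi+\eta/2)N+o(N)}\prod_i|X_i| .
\end{equation}
In both cases we use Lemma \ref{lem:lift} with $y=0$. It shows that $\lambda\mapsto(\psi(\lambda_i))_i$ is injective on $L_0\cap B_N(2R)$.

\emph{Case $\theta=2$.} Take $L=L'$ with independent uniform multipliers. A nonzero $\lambda\in L_0\cap B_N(2R)$ has a $\psi$-vector of some weight $v\ge1$. By Proposition \ref{prop}(ii),
\[
\Pr(\lambda\in L)\le\frac{\hat q^{\,v-\hat r+1}}{(\hat q-1)^v}\le2^M\hat q^{\,1-\hat r}\le e^{-(2\xi+\eta)N}.
\]
Markov's inequality and a union bound over $j$ and the types give \eqref{eq:type} with probability at least $1-e^{-\eta N/4}$.

\emph{Case $\theta=1$.} Take all $a_i=1$. For each $j$, run step 1 of the decoder for $L'$ with $y=0$ and the coset $\Lambda_j^M$. Let $\mathcal B$ be the set of nonzero outputs of norm at most $2R$. It has polynomial size. By \eqref{eq:close}, it contains every vector of $L'\cap\Lambda_j^M$ whose type is among those considered and has $\prod_i|X_i|\le\Gamma$.

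Let $p_1$ be the least prime above $2R+N|\mathcal B|$. Read each vector as the coefficient list of a polynomial of degree less than $N$ over $\F_{p_1}$. The polynomials of $\mathcal B$ are nonzero, so some $\zeta\in\F_{p_1}$ is a root of none of them. Let $L$ consist of the vectors of $L'$ whose polynomial vanishes at $\zeta$. This removes $\mathcal B$, and so proves \eqref{eq:type} when $\prod_i|X_i|\le\Gamma$.

For any other type, choose $i_0$ with $\prod_{i<i_0}|X_i|\le\Gamma<\prod_{i\le i_0}|X_i|$. Fixing the blocks $i\ge i_0$ splits $\prod_iX_i$ into at most $|X_{i_0}|\Gamma^{-1}\prod_i|X_i|$ product sets of size at most $\Gamma$. Here $|X_{i_0}|\le(4R+1)^n=N^{O(1)}$. Rank the symbols occurring in one such product set first. Then \eqref{eq:close} and injectivity show that it holds $N^{O(1)}$ vectors of $L\cap B_N(2R)$. This proves \eqref{eq:type}.

Finally, consider a type that occurs in $L_{j,S}\cap B_k(r)$. Lemma \ref{lem:inner} and the inequality of arithmetic and geometric means give
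\[
\prod_i|X_i|\le K^M\prod_{i\in S}\Big(\frac{\|\lambda_i\|}{\varrho_j}\Big)^n\le K^M\Big(\frac{r^2}{k\sigma^2e^{2t_j}}\Big)^{k/2}.
\]
Sum \eqref{eq:type} over the types, and use $(2\pi er^2/k)^{k/2}=O(\sqrt k)\vol B_k(r)$. The factor $e^{-\eta N/2}$ absorbs all factors $e^{o(N)}$.
\end{proof}

Putting the pieces together, we obtain the following theorem.

\begin{theorem}\label{thm:gen}
Let $E,\xi>0$ and $\theta\in\{1,2\}$. Let $t:[0,1]\to\R$ be continuous and nonincreasing, and suppose that for all $0<s\le1$,
\begin{align}
t(s)+\xi/s&\ge\hsp(E/s),\label{eq:A}\\
t(s)+\theta\xi/s&\ge\hP(E/s).\label{eq:B}
\end{align}
Then $E$ is attainable at every $\mu$ with $\frac12\ln\mu\ge2\xi+\int_0^1t(s)\,ds$. If $\theta=1$, it is explicitly attainable.
\end{theorem}

\begin{proof}
Replace $t(s)$ by $t(1)+w+w\lfloor(t(s)-t(1))/w\rfloor$. This has the form \eqref{eq:step}, preserves \eqref{eq:A} and \eqref{eq:B}, and adds at most $w$ to the integral. By \eqref{eq:vnr}, the VNR is at most $\mu+\epsilon$ if $w$ and then $\eta$ are small.

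The Chernoff bound gives $\Pr(\|Z\|>R)\le2^{N/2}e^{-R^2/(4\sigma^2)}\le e^{-EN}$. Let $I_i=\Esp(\max\{1,\|Z_i\|^2/(n\sigma^2)\})$. The Chernoff bound also gives $\Pr(I_i\ge u)\le e^{-nu}$, whence $\mathbb Ee^{(n-1)I_i}\le n$ and
\[
\Pr\Big(\sum_iI_i>EM\Big)\le n^Me^{-(n-1)EM}.
\]
Suppose that $\sum_iI_i\le EM$. Since $\tau_i\le\hsp(I_i)$, concavity bounds the mean of the $\tau_i$ over any $sM$ blocks by $\hsp(E/s)$. So \eqref{eq:A} implies \eqref{eq:adm}. Outside the two events above, the transmitted point is therefore a candidate.

An error then requires a nonzero $\lambda\in L$ with $\|Z-\lambda\|\le\|Z\|\le R$, and so $\|\lambda\|\le2R$. Let $S$ be its set of nonzero blocks, $s=|S|/M$, and $j=|\{l:\varphi_l\ge s\}|$. The codes $\mathcal C_1,\dots,\mathcal C_j$ have distance greater than $|S|$. Hence $\lambda\in L_{j,S}$, and $t_j=t(s)$.

By \eqref{eq:spec}, Lemma \ref{lem:pol} applies to $L_{j,S}$ in dimension $sN$, with a VNR $\mu_S$ given by $\frac12\ln\mu_S=t(s)+\theta\xi/s$. By \eqref{eq:B}, $\EP(\mu_S)\ge E/s$, so each $S$ contributes at most $e^{-EN}$. In total, the error probability is at most
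\[
n^Me^{-(n-1)EM}+(2^M+1)e^{-EN}.
\]
This is at most $e^{-(E-\epsilon)N}$ for large $n$.
\end{proof}

\section{Design of the Rate Profile and Numerical Results}

We use two families of profiles.

\emph{Constant profiles.} For $\rho>0$, let $\kappa(\rho)=(1+\rho)^{1+1/\rho}$. The tangents to $\hsp$ at $\Esp(1+\rho)$ and to $\hP$ at $\rho/4$ give
\begin{equation}\label{eq:tan}
\hsp(u)\le\tfrac12\ln\frac{\kappa(\rho)}e+\frac u\rho,\qquad\qquad
\hP(u)\le\tfrac12\ln\frac{2\rho}e+\frac{2u}\rho\quad(\rho\ge2).
\end{equation}
We also have
\begin{equation}\label{eq:gap}
\hP(u)\le\hsp(u)+u/2 .
\end{equation}
Indeed, the two functions agree up to $u_0=\Esp(2)>0.15$. On $[u_0,\frac12]$ their slopes are $1$ and at least $\frac13$, so their difference is at most $\frac23(u-u_0)\le u/2$. For $u\ge\frac12>\Esp(3)$, we have $\hP(u)-u/2\le\frac12\ln(8/e)<\frac12\ln3\le\hsp(u)$. By \eqref{eq:gap}, condition \eqref{eq:A} implies \eqref{eq:B} whenever $\theta=2$ and $\xi\ge E/2$.

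Let $\kappa^*(\rho)=\max\{\kappa(\rho),2\rho\}$. Take $\theta=2$, $\xi=E/\rho$ and $t=\frac12\ln(\kappa^*(\rho)/e)$. Then \eqref{eq:A} follows from \eqref{eq:tan}. Condition \eqref{eq:B} follows from \eqref{eq:tan} if $\rho\ge2$, and from \eqref{eq:gap} otherwise. So for every $\rho>0$, the exponent
\begin{equation}\label{eq:line}
E=\frac\rho4\ln\frac{e\mu}{\kappa^*(\rho)}
\end{equation}
is attainable at $\mu$ whenever it is positive. The ratio $\kappa(\rho)/\rho$ has logarithmic derivative $-\rho^{-2}\ln(1+\rho)<0$. It equals $2$ at a point $\rho_0\in(3.4,3.405)$.

\emph{Truncated profiles.} Let $h$ be $\hsp$ or $\hP$. With $\bar s=\max\{s,1/e\}$, put
\begin{equation}\label{eq:trunc}
\xi=E\,h'(eE),\qquad t(s)=h(E/\bar s)-\xi/\bar s .
\end{equation}
The concave function $h(u)-\xi u/E$ is largest at $u=eE$. Hence $t$ is nonincreasing, and $t(s)+\xi/s\ge h(E/s)$ for all $s$. Since $\int_0^1ds/\bar s=2$,
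\begin{equation}\label{eq:tbz}
2\xi+\int_0^1t(s)\,ds=\int_0^1h(E/\bar s)\,ds .
\end{equation}
With $h=\hP$ and $s$ in place of $\bar s$, the right side is the analogue for lattices of the Blokh--Zyablov integral. That integral yields the fraction $1/4$ of $\EP$ as $\mu\to1$, and $1/e$ for large $\mu$. The closing level cuts off its singularity at $s=0$.

To estimate \eqref{eq:tbz}, note that
\[
\sqrt{e^x-1-x}=x\Big(\int_0^1(1-a)e^{ax}\,da\Big)^{1/2}
\]
is convex for $x\ge0$, because the integral is increasing and log-convex in $x$. Thus $u\mapsto\hsp(u^2)$ is concave. As $\int_0^1\bar s^{-1/2}ds=2-e^{-1/2}$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int_0^1\hsp(E/\bar s)\,ds\le\hsp\big((2-e^{-1/2})^2E\big)\le\hsp(E/0.514).
\end{equation}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\mu>1$.
\begin{enumerate}
\item[(a)] If $\mu\ge6.81$, the Poltyrev exponent $\EP(\mu)$ is attainable at $\mu$.
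\item[(b)] The exponent $0.514\,\EP(\mu)$ is attainable at $\mu$. If $\mu\ge4$, so is $0.8\,\EP(\mu)$.
\item[(c)] The exponent $\frac12\EP(\mu)$ is explicitly attainable at $\mu$. If $\mu\le1.8$, so is $0.514\,\EP(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\rho=\mu/2>\rho_0$ in \eqref{eq:line}. Then $\kappa^*(\rho)=\mu$ and $E=\mu/8$.

(b) For $\mu\le2.5$, use \eqref{eq:trunc} with $h=\hsp$, $\theta=2$ and $E=0.514\,\Esp(\mu)$. Here $eE<0.41<\Esp(3)$, so $\xi\ge E/2$ and \eqref{eq:B} holds. Now apply \eqref{eq:tbz} and \eqref{eq:jensen}.

For $2.5\le\mu\le4$, take $\rho=\mu-1$ in \eqref{eq:line}, which gives $E=\frac12\Esp(\mu)$. The function $\Esp-1.05\,\EP$ is positive at $2.5$ and increasing on this interval, so $E\ge0.525\,\EP(\mu)$.

For $4\le\mu\le6.81$, take $\rho=3$. The ratio $E/\EP(\mu)=6\mu^{-1}\ln(e\mu/4^{4/3})$ first rises and then falls, and it exceeds $0.8$ at both ends. Larger $\mu$ are covered by (a).

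(c) Use \eqref{eq:trunc} with $h=\hP$ and $\theta=1$. Both \eqref{eq:A} and \eqref{eq:B} hold. By concavity, \eqref{eq:tbz} is at most $\hP(2E)$, which gives the first claim. If $\mu\le1.8$ and $E=0.514\,\EP(\mu)$, then $eE<0.15<\Esp(2)$. So $\hP=\hsp$ throughout the integral, and \eqref{eq:jensen} applies.
\end{proof}

Table \ref{tab} lists some values. The entries for $\mu=5$ and $\mu=6$ come from \eqref{eq:line} with $\rho=3.4$.

\begin{table}[h]
\centering
\caption{Exponents attained with worst-case polynomial-time decoding}\label{tab}
\begin{tabular}{l|cccccc}
VNR $\mu$ & 2 & 3 & 4 & 5 & 6 & $\ge6.81$\\\hline
Poltyrev exponent & 0.153 & 0.356 & 0.500 & 0.625 & 0.750 & $\mu/8$\\
Attained here & 0.078 & 0.225 & 0.403 & 0.588 & 0.743 & $\mu/8$
\end{tabular}
\end{table}

\begin{remark}
The decoder also handles adversarial noise. Use \eqref{eq:trunc} with $h(u)=\frac12\ln(u/E)$. By concavity of the logarithm, every $z$ with $\|z\|\le\sigma\sqrt N$ satisfies \eqref{eq:adm}, while \eqref{eq:tbz} equals $\frac12(1-1/e)$. A ball of volume $V(L)$ has radius $r_{\mathrm{eff}}\sim\sigma\sqrt{\mu N}$, and $e^{-(1-1/e)/2}>0.729$. So Lemma \ref{lem:dec} and \eqref{eq:vnr} give explicit lattices for which all points within $0.729\,r_{\mathrm{eff}}$ of any target can be listed in polynomial time.
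\end{remark}

\section{Conclusions}

Multilevel lattices with algebraic-geometry component codes and a closing level achieve the sphere bound with exponentially small error probability under worst-case polynomial-time decoding. From VNR $6.81$ upward, they attain the Poltyrev exponent itself.

Whether this is possible at every VNR remains open. Our loss comes from the closing level, where a check costs $\ln q$ nats but resolves only $\ln d\approx\frac12\ln q$ nats of uncertainty. The pole count in Section III forces $d=O(M/g)$, and the Drinfeld--Vl\u{a}du\c{t} bound \cite{DV} limits $M/g$ asymptotically to $\sqrt q-1$. A different choice of curves therefore cannot remove this factor from our argument. It would also be useful to make the degree of the running time independent of $\epsilon$.

\end{document}
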